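\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem*{example*}{Example}
\newcommand{\R}{\mathbb{R}}

\title{Arrow-Consistent Domains in Economic Environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Which economic preference domains escape Arrow's theorem? We give exact answers, for any finite number of voters and with no richness assumption on the domain. In convex environments, which include expected utility over lotteries, a domain avoids dictatorship over interior alternatives if and only if it is single crossing after at most one preference is reversed. With private goods, a domain of continuous monotone preferences admits a nondictatorial rule if and only if some voter's admissible preferences share an indifference surface. With public goods, such a domain admits an anonymous rule with continuous social preferences if and only if it has no Condorcet cycle; neutrality is not assumed. In particular, three preferences can force dictatorship over public goods, and two can force it over private goods.
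\end{abstract}

\begin{quote}
\textbf{Keywords:} Arrow's theorem, domain restrictions, single crossing, expected utility, majority rule
\end{quote}

\section{Introduction}

\subsection{Overview}

The impossibility theorem of \citet{Arrow} lets voters hold any preferences, whereas economic models admit only some. Call a preference domain \emph{Arrow-consistent} if it supports a nondictatorial social welfare function that satisfies weak Pareto and independence of irrelevant alternatives. This paper determines the Arrow-consistent domains for lotteries and for private goods. For public goods, it determines the domains that support an anonymous and continuous rule.

\paragraph{Motivation.} The literature surveyed by \citet{LW} approaches the problem from two sides. On one side, Arrow's theorem survives on large economic domains. Redekop's theorems go furthest, showing that an Arrow-consistent domain must be topologically small. On the other side, majority rule works on certain one-dimensional domains. The ground in between has remained open. It contains all finite domains and many low-dimensional parametric families, which are the domains that applied models typically use.

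One cannot settle these cases merely by finding a majority cycle.

\begin{example*}
There are three alternatives, and the admissible rankings, from best to worst, are $xyz$, $yzx$ and $zxy$. Majority rule can cycle. But let society follow the default ranking $xzy$ on every pair, unless all voters disagree with the default on that pair. The outcome is always the default or one of the three admissible rankings. This rule is anonymous and meets all of Arrow's conditions.
\end{example*}

The task is to decide when any rule at all exists, including rules that treat different pairs of alternatives differently.

\paragraph{Three Characterizations.} Following \citet{KLR}, an environment is \emph{convex} if the utility vectors generated by the alternatives form a convex set. Examples are expected utility over lotteries, Cobb--Douglas utility in logarithms, and discounted utility. Theorem \ref{t:convex} shows that the dividing line is the functional form
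\begin{equation}\label{e:form}
u_\theta(x)=f_1(\theta)g_1(x)+f_2(\theta)g_2(x)+h(\theta),
\quad\text{with } f_2(\theta)\ge 0 \text{ whenever } f_1(\theta)\neq 0,
\end{equation}
where $\theta$ indexes the admissible preferences. If \eqref{e:form} holds, an anonymous rule exists. If it fails, every rule has a dictator over the interior alternatives. In ordinal terms, \eqref{e:form} describes a single-crossing family, possibly joined by one contrarian.

For private goods, Theorem \ref{t:private} covers every domain of continuous monotone selfish preferences. Arrow-consistency holds exactly when, for some voter, all admissible preferences have an indifference surface in common.

For public goods, Theorem \ref{t:public} covers every domain of continuous monotone preferences. An anonymous rule with continuous social preferences exists exactly when the domain has no Condorcet cycle. So the escape in the example is unavailable: within this class of rules, nothing works where majority voting fails.

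\paragraph{Applications.} Section \ref{s:app} shows that three distinct discount factors force dictatorship over consumption streams. Three coefficients of absolute risk aversion force it over full-support lotteries on four or more prizes. Cobb--Douglas preferences over public goods are Arrow-consistent if and only if the share vectors lie on a line.

\subsection{An Intuition}

Take two voters and three types $p,q,r$ whose utilities can be varied independently. Suppose that voter 1 has type $p$ and gains from a proposal, that voter 2 has type $q$ and loses, and that society accepts the proposal.

Neither voter cares about $u_r$. The Pareto principle therefore lets us modify the proposal, without changing the verdict, so that type $r$ would lose too. By independence, the verdict stands when voter 2's type is switched to $r$. Now neither voter cares about $u_q$, so we can make type $q$'s loss as large as we please. Switching back to $q$, we find that voter 1 wins whatever voter 2 has at stake. A symmetric maneuver shows that the size of voter 1's gain is irrelevant as well.

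Thus a third dimension of utility prevents a rule from weighing stakes, and only two factors can appear in \eqref{e:form}. With two factors, a similar maneuver is possible when the types point in enough different directions. The sign restriction in \eqref{e:form} marks the cases in which they do not.

\subsection{Related Literature}

\citet{KMS} prove Arrow's theorem for public goods, and \citet{Border} and \citet{BL} prove it for private goods. Their arguments use triples of alternatives that can be ranked freely, which need not exist in our domains. \citet{KS} give an impossibility theorem for unrestricted von Neumann--Morgenstern utilities. The closest results are those of \citet{R91,R93a,R93b,R96}. Roughly, he shows in several economic environments that an open set of preferences, or of suitable parameters, already forces dictatorship. We replace these smallness requirements by conditions that are both necessary and sufficient.

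For strict preferences over an abstract set, \citet{KM} and \citet{KR} characterize Arrow-consistency by decomposability, the existence of a nontrivial set of ordered pairs with certain closure properties. Such a set essentially encodes a two-voter rule, so the criterion does not itself say which economic domains qualify. Our method of spreading decisiveness from pair to pair descends from these papers and from Arrow's proof. It is also related to the total blockedness condition of \citet{NP}.

Much more is known about majority rule. Sufficient conditions for its transitivity are given by \citet{Sen}, \citet{Grandmont}, \citet{Rothstein} and \citet{GS}. \citet{Kramer} shows that the known conditions fail once three voters' gradients are sufficiently diverse. Proposition \ref{p:three} obtains from three independent gradients a conclusion about every rule. Recently, \citet{CCL} characterize the absence of majority cycles under linear preferences by a half-plane condition. \citet{KLR} show that single-crossing differences in a convex environment is equivalent to a two-factor functional form. We adopt their notion of convexity, but we derive \eqref{e:form} from the existence of a rule, with no order on types given.

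\citet{Maskin} and \citet{DM08} show that majority rule works wherever some anonymous and \emph{neutral} rule does. On abstract domains this is false without neutrality, as the example shows; \citet{DM03} study such unanimity rules with a default. Theorem \ref{t:public} dispenses with neutrality for public goods. Finally, \citet{BB} obtain possibility results over lotteries by weakening transitivity and independence. We keep both conditions in Arrow's form.

\section{Arrovian Rules and Conflicts}\label{s:model}

There is a set $X$ of alternatives and a set $N=\{1,\dots,n\}$ of voters, with $n\ge2$. Voter $i$ has a type in a nonempty set $\Theta_i$. Type $\theta$ has utility $u_\theta:X\to\R$ and strict preference $\succ_\theta$. The \emph{domain} is the set of profiles $\Theta_1\times\dots\times\Theta_n$. Except in the case of private goods, all $\Theta_i$ equal one set $\Theta$.

A \emph{rule} assigns to each profile a complete and transitive social preference $\succsim$ on $X$, with strict part $\succ$.

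\begin{definition}
A rule is \emph{Arrovian} if it satisfies:
\begin{enumerate}
\item \emph{weak Pareto}: $x\succ y$ whenever every voter strictly prefers $x$ to $y$;
\item \emph{independence}: the social ranking of any two alternatives depends only on the voters' rankings of those two alternatives.
\end{enumerate}
\end{definition}

Voter $i$ is a \emph{dictator over} $Y\subseteq X$ if, at every profile, $x\succ y$ whenever $x,y\in Y$ and $i$ strictly prefers $x$. A rule is \emph{dictatorial} if it has a dictator over $X$. It is \emph{anonymous} if permuting the voters' types never changes the social preference. A domain is \emph{Arrow-consistent} if it has a nondictatorial Arrovian rule. A \emph{Condorcet cycle} consists of three types that strictly rank three alternatives as $xyz$, $yzx$ and $zxy$.

\paragraph{Conflicts.} Fix a coalition $S$ with $\emptyset\ne S\ne N$. A profile \emph{splits} $(x,y)$ if all members of $S$ strictly prefer $x$ and all other voters strictly prefer $y$. A pair that is split by some profile is an \emph{$S$-conflict}. Under an Arrovian rule, society ranks it in the same way at all such profiles. We say that $S$ \emph{wins} it if $x\succ y$, and \emph{loses} it if $y\succ x$.

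There is a \emph{step} from $(x,y)$ to $(x',y')$ if some profile splits both pairs and, at that profile, every voter strictly prefers $x'$ to $x$ and $y$ to $y'$. A set of $S$-conflicts is \emph{linked} if one can go from any member to any member by one or more steps.

\begin{lemma}\label{l:linked}
Under an Arrovian rule, $S$ either wins every conflict in a linked set or loses every conflict in it.
\end{lemma}

\begin{proof}
Suppose $S$ does not lose $(x,y)$ and there is a step to $(x',y')$. At the profile defining the step, $x'\succ x\succsim y\succ y'$, so $S$ wins $(x',y')$. Hence, unless $S$ loses every conflict in the set, it wins them all.
\end{proof}

\section{Arrow-Consistent Domains}

\subsection{Convex Environments}

The environment is \emph{convex} if $\{(u_\theta(x))_{\theta\in\Theta}:x\in X\}$ is a convex subset of $\R^\Theta$. Whenever we discuss convex environments, we assume that no $u_\theta$ is constant and that there are at least two distinct preferences.

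An alternative is \emph{interior} if it maximizes no nonconstant finite linear combination of the $u_\theta$. With expected utility over a finite set of prizes, every full-support lottery is interior. If $X$ is an open convex set and utilities are linear, every alternative is interior.

\begin{theorem}\label{t:convex}
Let the environment be convex.
\begin{enumerate}
\item If utilities have the form \eqref{e:form}, there is an anonymous and nondictatorial Arrovian rule.
\item Otherwise, no Arrovian rule is anonymous, and every Arrovian rule has a dictator over the interior alternatives.
\end{enumerate}
In particular, if all alternatives are interior, the domain is Arrow-consistent if and only if \eqref{e:form} holds.
\end{theorem}

The criterion does not depend on $n$. Social preferences need not be continuous or linear, and $\Theta$ may be finite or infinite-dimensional.

Geometrically, \eqref{e:form} places every vector $f(\theta)=(f_1(\theta),f_2(\theta))$ in the closed upper half-plane or on the downward vertical ray. Types on that ray are the \emph{contrarians}, whose utility is $-g_2$ up to a positive affine transformation. Up to tie-breaking, the rule in part 1 follows $g_2$ on each pair unless all voters object.

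\subsection{Private Goods}

A preference on $\R^\ell_{++}$ is \emph{classical} if it is complete, transitive and continuous, and strictly prefers $a$ to $b$ whenever $a\gg b$. Neither convexity nor smoothness is required.

Let $X=(\R^\ell_{++})^n$, and let $\Theta_i$ be a set of classical preferences over voter $i$'s own bundle. Say that $\Theta_i$ has a \emph{common indifference surface} if some subset of $\R^\ell_{++}$ is an indifference class of every preference in $\Theta_i$.

\begin{theorem}\label{t:private}
A private-goods domain is Arrow-consistent if and only if some $\Theta_i$ has a common indifference surface.
\end{theorem}

A common surface acts as a poverty line that does not depend on the voter's type. Society can give first priority to keeping that voter above the line, and otherwise follow someone else. By the theorem, a domain on which this device is unavailable has no nondictatorial Arrovian rule at all.

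\subsection{Public Goods}

Let $X=\R^\ell_{++}$, and let $\Theta$ be a set of classical preferences on $X$. Call a rule \emph{continuous} if each social preference that it produces is continuous on $X$. Nothing is assumed about how the social preference varies with the profile.

\begin{theorem}\label{t:public}
A public-goods domain has an anonymous and continuous Arrovian rule if and only if it contains no Condorcet cycle.
\end{theorem}

For instance, the utilities $2x_1+x_2$, $x_1+2x_2$ and $x_1x_2$ form a Condorcet cycle on the bundles $(10,2)$, $(1,17)$ and $(6,6)$. On these three bundles alone, the introductory example supplies an anonymous rule. On $\R^2_{++}$ there is no continuous one, for any $n$.

The proof asks how many voters of one type are needed to overrule the other two types. It shows that at any alternative, the numbers needed by two different types sum to more than $n$. Along a Condorcet cycle one can then keep all three types below their quotas, and society inherits the cycle.

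\subsection{Sources of Dictatorship}

Two propositions underlie Theorem \ref{t:convex}. The first does not require convexity. Say that $u_\theta$ has \emph{increasing paths} if, whenever $u_\theta(x)>u_\theta(y)$, it strictly increases along some continuous path from $y$ to $x$. This holds for linear utilities on convex sets and for classical preferences.\footnote{In the classical case, for each $\lambda\in[0,1]$ take the point with utility $(1-\lambda)u_\theta(y)+\lambda u_\theta(x)$ on the ray through $(1-\lambda)y+\lambda x$.}

\begin{proposition}\label{p:three}
Let $X\subseteq\R^\ell$ be open and connected, and let every $u_\theta$ be $C^1$.
\begin{enumerate}
\item If three types have linearly independent gradients at some point, then no Arrovian rule is anonymous.
\item Suppose that at every point some three types have linearly independent gradients, and that each $u_\theta$ has a nowhere-zero gradient and increasing paths. Then every Arrovian rule is dictatorial.
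\end{enumerate}
\end{proposition}

\begin{proposition}\label{p:plane}
Let $X\subseteq\R^2$ be nonempty, open and convex. Let $\Theta$ be a finite set of unit vectors, with $u_\theta(x)=\theta\cdot x$. If every open half-circle contains at least two types, then every Arrovian rule is dictatorial.
\end{proposition}

\paragraph{Proof Sketch of Theorem \ref{t:convex}.} Convexity lets us treat the utilities of finitely many types as linear functions on a convex set. If they span three or more dimensions, Proposition \ref{p:three} applies. If they span two, Proposition \ref{p:plane} applies unless some open half-circle contains at most one preference. That exception is \eqref{e:form}, and for it we construct a rule.

\section{Applications}\label{s:app}

\subsection{Collective Choice under Risk}

Let $X$ be the set of lotteries over finitely many distinct monetary prizes. With three prizes and strictly increasing utility for money, expected utility can be normalized to $\theta\Pr(\text{middle})+\Pr(\text{best})$. This has the form \eqref{e:form}. A fourth prize changes matters.

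\begin{claim}
Suppose there are at least four prizes, and an expected-utility domain includes three CARA utilities with distinct positive coefficients. Then every Arrovian rule has a dictator over the full-support lotteries. If social preferences are continuous, the rule is dictatorial.
\end{claim}

\begin{proof}
A constant and three distinct nonconstant exponentials are linearly independent on any four points. So \eqref{e:form} fails, and Theorem \ref{t:convex} gives the dictator. If she strictly prefers $x$ to $y$, choose full-support lotteries $z,z'$ that she ranks strictly between them, with $z$ above $z'$. Approximating $x$ and $y$ by full-support lotteries, continuity gives $x\succsim z\succ z'\succsim y$.
\end{proof}

\subsection{Aggregating Time Preferences}

Let $X=\R^T_{++}$ with $T\ge3$. Let $u_\delta(x)=\sum_t\delta^{t}v(x_t)$, where $v$ is continuous and strictly increasing and $\delta$ ranges over a subset of $(0,1)$ with at least two elements. \citet{JY} show that voting over consumption streams generally produces intransitivities. The next claim covers all Arrovian rules.

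\begin{claim}
The domain is Arrow-consistent if and only if it has exactly two discount factors.
\end{claim}

\begin{proof}
Utility is linear in $(v(x_t))_t$, which ranges over an open box. Any two utilities have the form \eqref{e:form}, with $f$ equal to $(1,0)$ and $(0,1)$. Three distinct vectors $(\delta^t)_t$ are linearly independent. Apply Theorem \ref{t:convex}.
\end{proof}

\subsection{Cobb--Douglas Economies}

Let $\Theta$ be a set of at least two share vectors in the unit simplex, with utility $\sum_k\theta_k\log a_k$ from a bundle $a\in\R^\ell_{++}$.

\begin{claim}
If the goods are public, the domain is Arrow-consistent if and only if $\Theta$ lies on a line. If they are private and every $\Theta_i$ equals $\Theta$, it is not Arrow-consistent.
\end{claim}

\begin{proof}
In logarithmic coordinates, utilities are linear on $\R^\ell$. Collinear share vectors give \eqref{e:form} with $f_2\equiv1$, while three noncollinear ones are linearly independent. So Theorem \ref{t:convex} gives the first statement. Distinct share vectors have nonparallel indifference hyperplanes, so Theorem \ref{t:private} gives the second.
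\end{proof}

\section{Discussion}

\subsection{Arrow-Consistency vs.\ Single Crossing}

Call a set of preferences \emph{single crossing} if it can be linearly ordered so that there are no $p<q<r$ and $x,y$ with $x\succ_p y$, $y\succ_q x$ and $x\succ_r y$.

\begin{proposition}\label{p:sc}
In a convex environment, \eqref{e:form} holds if and only if the set of preferences is single crossing after at most one of them is replaced by its reverse.
\end{proposition}

The reversal matters. Three linear preferences on the plane whose gradients are $120$ degrees apart contain a Condorcet cycle, yet they satisfy \eqref{e:form}.

\subsection{Boundary Alternatives}

The restriction to interior alternatives in Theorem \ref{t:convex} cannot be dropped, for a reason that goes back to \citet{Blau}. Suppose one prize is the unique best prize for some types and the unique worst for all the others. Let voter 2 decide whether that prize goes at the top or the bottom, and let voter 1 rank all other lotteries. This rule is Arrovian and formally nondictatorial, however diverse the preferences over the other prizes may be.

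\section{Conclusion}

Very little diversity of tastes is needed for Arrow's theorem in economic environments. In convex environments, the only escape is single crossing with at most one contrarian. With private goods, it is a common indifference surface. With public goods, anonymous and continuous aggregation is possible only in the absence of Condorcet cycles.

The last answer is less complete than the first two. We do not know whether Theorem \ref{t:public} holds without continuity of social preferences, although Proposition \ref{p:three} removes that assumption when three gradients are independent. Nor do we characterize the general public-goods domains that admit a nondictatorial but non-anonymous rule.

\appendix
\section*{Appendices}

\paragraph{Organization.} Appendix \ref{a:convex} proves Propositions \ref{p:three}--\ref{p:sc} and Theorem \ref{t:convex}. Appendix \ref{a:goods} proves Theorems \ref{t:private} and \ref{t:public}.

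\paragraph{A preliminary result.} The following is the usual final step in Arrow's proof, stated so that it uses only three rankings at a time.

\begin{lemma}\label{l:dict}
Fix an Arrovian rule and $Y\subseteq X$. Suppose that:
\begin{enumerate}
\item[(a)] each coalition $S$ with $\emptyset\ne S\ne N$ wins all $S$-conflicts in $Y\times Y$ or loses all of them;
\item[(b)] for each partition of $N$ into three possibly empty blocks, there are a profile and a triple in $Y$ that the blocks strictly rank as $xyz$, $yzx$, $zxy$, and a profile and a triple in $Y$ that they strictly rank as $zxy$, $yzx$, $zyx$.
\end{enumerate}
Then there is a voter $i$ such that $x\succ y$ whenever $x,y\in Y$, $i$ strictly prefers $x$, and no voter is indifferent between $x$ and $y$.
\end{lemma}

\begin{proof}
Say that $S$ \emph{prevails} if it wins all $S$-conflicts in $Y\times Y$. In view of weak Pareto, count $N$ as prevailing. By (a), if a nonempty coalition does not prevail, its complement does.

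Let $S$ be a minimal nonempty prevailing coalition, and let $i\in S$. If $S\ne\{i\}$, then the union of any two of the blocks $\{i\}$, $S\setminus\{i\}$ and $N\setminus S$ prevails. The first profile in (b) gives $x\succ y\succ z\succ x$, which is impossible. So $\{i\}$ prevails.

Suppose a nonempty coalition $T$ with $i\notin T$ prevails. The second profile in (b), for the blocks $\{i\}$, $T$ and the rest, gives $x\succ y\succ z$. But everyone strictly prefers $z$ to $x$. Hence no such $T$ prevails, and so every coalition containing $i$ does.
\end{proof}

\section{Proofs for Convex Environments}\label{a:convex}

A \emph{$(p,q)$-step} is a step whose profile gives type $p$ to all members of $S$ and type $q$ to everyone else.

\subsection{Proof of Proposition \ref{p:three}}

Fix an Arrovian rule. A \emph{patch} is a pair $(Y,B)$ with the following properties: $B=\{p,q,r\}$ is a set of three types, $Y\subseteq X$ is a nonempty open set on which their gradients are independent, and $(u_p,u_q,u_r)$ maps $Y$ onto a product of three open intervals. If the gradients of $B$ are independent at $z$, then $z$ lies in such a $Y$. Indeed, the map is open on a small ball around $z$, and we intersect that ball with the preimage of a small box.

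Say that $B$ \emph{divides} a pair if two of its types strictly rank the pair in opposite ways.

\paragraph{Step 1: the conflicts in a patch are linked.} Restrict the rule to $B^n$ and fix $S$. Let $E_{pq}$ be the set of $(x,y)\in Y\times Y$ with $x\succ_p y$ and $y\succ_q x$. A type's \emph{stake} in a pair is the closed interval between its two utilities. One stake is \emph{wider} than another if it contains the other in its interior. Between two members of $E_{pq}$, there is a $(p,q)$-step exactly when $p$'s stake widens and $q$'s stake narrows. Because the image of $Y$ is an open box, the three types' stakes and rankings can be chosen independently, and any nondegenerate stake can be widened or narrowed.

Let $e,e'\in E_{pq}$. First suppose that $p$'s stake is wider in $e'$ than in $e$. Choose $e_1,e_2\in E_{pq}\cap E_{pr}$ so that:
\begin{itemize}
\item $p$'s stake widens along $e,e_1,e_2,e'$;
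\item $q$'s stake narrows from $e$ to $e_1$, and from $e_2$ to $e'$;
\item $r$'s stake narrows from $e_1$ to $e_2$.
\end{itemize}
Then $e,e_1,e_2,e'$ are joined by a $(p,q)$-step, a $(p,r)$-step and a $(p,q)$-step.

Next suppose that $q$'s stake is narrower in $e'$ than in $e$. Choose $e_1,e_2\in E_{pq}\cap E_{rq}$ so that $q$'s stake narrows throughout, $p$'s widens in the first and last moves, and $r$'s widens in the middle move. This gives a $(p,q)$-step, an $(r,q)$-step and a $(p,q)$-step.

For arbitrary $e,e'\in E_{pq}$, pass through a member of $E_{pq}$ in which $p$'s stake is wider than in $e$ and $q$'s stake is wider than in $e'$. Thus $E_{pq}$ is linked. The same holds for each set in the list $E_{pq},E_{pr},E_{qr},E_{qp},E_{rp},E_{rq}$, and consecutive sets intersect. So their union, which consists of all $S$-conflicts in $Y\times Y$ for the domain $B^n$, is linked.

\paragraph{Step 2: each patch has a leader.} By Lemma \ref{l:linked}, condition (a) of Lemma \ref{l:dict} holds on $B^n$. Condition (b) holds because the three utilities can be chosen independently. Call the resulting voter the \emph{leader} of the patch. By independence, at \emph{every} profile in $\Theta^n$, society follows the leader on any pair in $Y$ that $B$ divides and on which no voter is indifferent. On such a pair the leader wins against all the others, and no other voter does. This contradicts anonymity and proves part 1.

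\paragraph{Step 3: all patches have the same leader.} From now on assume the hypotheses of part 2. Let $(Y,B)$ and $(Y',B')$ be patches with $z\in Y\cap Y'$. Consider the subspace
\[
V=\Big\{v:\ \sum_{\theta\in B}\nabla u_\theta(z)\cdot v=0=\sum_{\theta\in B'}\nabla u_\theta(z)\cdot v\Big\},
\]
which has codimension at most two. The vectors orthogonal to all gradients of $B$ at $z$ form a subspace of codimension three, and likewise for $B'$. Choose $v\in V$ outside both subspaces. For each triple, the three derivatives in direction $v$ sum to zero and are not all zero, so they take both signs. Hence both triples divide $(z+\varepsilon v,z)$ for small $\varepsilon>0$.

Society follows both leaders on this pair, so they are the same voter. The patches cover the connected set $X$, so they all have one leader $i$.

\paragraph{Step 4: the leader is a dictator.} Fix a profile, and let $p$ be $i$'s type. At any point, the nonzero gradient of $p$ extends to an independent triple of gradients. So $X$ is covered by patches of the form $(Y,\{p,q,r\})$. Let $x,y$ lie in such a patch, with $x\succ_p y$. The set of $z\in Y$ with
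\[
u_p(y)<u_p(z)<u_p(x),\qquad u_q(z)>u_q(x),\qquad u_r(z)<u_r(y)
\]
is open and nonempty. Indifference sets are closed and nowhere dense, because gradients do not vanish. So we can choose such a $z$ that no voter finds indifferent to $x$ or to $y$. The triple divides both $(x,z)$ and $(z,y)$, and therefore $x\succ z\succ y$.

For arbitrary $x\succ_p y$, take a path from $y$ to $x$ along which $u_p$ strictly increases. By compactness it can be cut into finitely many pieces, each inside one such patch. Transitivity gives $x\succ y$. \qed

\subsection{Proof of Proposition \ref{p:plane}}

\paragraph{Step 1: a spanning property.} Fix $v\ne0$. Let $P=\{p\in\Theta:p\cdot v>0\}$ and $Q=\{q\in\Theta:q\cdot v<0\}$. Call $(p,q)\in P\times Q$ \emph{usable} if $q\ne-p$. Since $|P|,|Q|\ge2$, every member of $P\cup Q$ belongs to a usable pair. Let $C$ be the set of vectors $d$ such that $p\cdot d>0$ and $q\cdot d>0$ for some usable pair. We claim that $C$ generates $\R^2$ as a convex cone.

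If not, there is a unit vector $c$ with $c\cdot d\ge0$ for all $d\in C$. Then $c$ is a nonnegative combination of $p$ and $q$ for every usable pair. That is, $c$ lies on the shorter closed arc between them. Replacing $v$ by $-v$ if necessary, assume $c\cdot v\ge0$, so that $c\notin Q$.

Measure angles from $c$. No member of $P\cup Q$ has angle $\pi$, because each belongs to a usable pair. Take $p_0\in P\setminus\{c\}$, and orient the circle so that its angle is in $(0,\pi)$. Each $q\in Q$ either equals $-p_0$ or forms a usable pair with $p_0$. In both cases its angle is in $(-\pi,0)$. Each $p\in P$ belongs to a usable pair, so its angle is in $[0,\pi)$. For all $p\in P$ and $q\in Q$, the two angles differ by at most $\pi$.

It follows that $P\cup Q$ lies in a closed half-circle. The complementary open half-circle can contain only types orthogonal to $v$, and it contains at most one of those. This contradicts the hypothesis and proves the claim.

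\paragraph{Step 2: condition (a).} Fix an Arrovian rule and a coalition $S$. Every pair of distinct alternatives is an $S$-conflict. Fix such a pair $(x_0,y_0)$, and apply Step 1 with $v=x_0-y_0$. Choose $d_1,\dots,d_m\in C$ that generate $\R^2$ as a cone, with corresponding usable pairs $(p_j,q_j)$. Since $-\sum_j d_j$ is a nonnegative combination of the $d_j$, zero is a strictly positive combination of them. Hence every sufficiently short vector is a combination of the $d_j$ with strictly positive coefficients that are as small as we wish.

For $(x,y)$ and $(x',y')$ near $(x_0,y_0)$, write $x'-x=\sum_j\alpha_jd_j$ and $y-y'=\sum_j\beta_jd_j$ in this way. The pairs
\[
\Big(x+\sum_{j\le k}\alpha_jd_j,\ \ y-\sum_{j\le k}\beta_jd_j\Big),\qquad k=0,\dots,m,
\]
stay near $(x_0,y_0)$. So they lie in $X\times X$, with all of $P$ strictly preferring the first alternative and all of $Q$ the second. The $k$th move is a $(p_k,q_k)$-step. Thus some neighborhood of $(x_0,y_0)$ is linked.

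By Lemma \ref{l:linked}, the conflicts that $S$ wins and those that it loses are complementary open sets. The set of pairs of distinct points of $X$ is connected, so one of the two sets is empty. This is condition (a) of Lemma \ref{l:dict} for $Y=X$.

\paragraph{Step 3: condition (b).} Any triple in $\R^2$ can be shrunk and translated into $X$ without changing rankings, so it suffices to find triples in $\R^2$.

Take any $r\in\Theta$, and let $p,q$ be the types other than $-r$ that are nearest to $-r$ on either side. The open arc from $p$ to $q$ through $-r$ contains at most one type, so it is shorter than $\pi$. After positive rescaling, then, $u_p+u_q+u_r=0$. Choose $x,y,z$ with $(u_p,u_q)$ equal to $(1,-1)$, $(0,1)$ and $(-1,0)$. The types $p,q,r$ rank them as $xyz$, $yzx$ and $zxy$.

A line through a type has at least two types strictly on each side, so $|\Theta|\ge5$. Hence some open half-circle contains three types. After relabeling and rescaling, these satisfy $u_r=u_p+u_q$. Choose $x,y,z$ with $(u_p,u_q)$ equal to $(-1,-2)$, $(-2,1)$ and $(0,0)$. The rankings are $zxy$, $yzx$ and $zyx$.

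\paragraph{Step 4: indifferences.} Let $i$ be the voter given by Lemma \ref{l:dict}, and suppose she strictly prefers $x$ to $y$. Choose $z$ near the midpoint of $x$ and $y$, and off the finitely many indifference lines through them. Then $x\succ z\succ y$. \qed

\subsection{Proof of Theorem \ref{t:convex}}

Subtract constants so that all $u_\theta$ vanish at some fixed alternative, and let $U$ be their span. For a finite nonempty $T\subseteq\Theta$, let the coordinates of $g^T:X\to\R^d$ be a basis of the span of $\{u_\theta:\theta\in T\}$. The set $g^T(X)$ is convex, contains $0$ and spans $\R^d$, so its interior $X_T$ is nonempty. Each type in $T$ is a nonzero linear function of $g^T$. In particular, any two distinct preferences strictly disagree on some pair, so an anonymous rule cannot be dictatorial.

\paragraph{Part 1.} Let $g=(g_1,g_2)$ be as in \eqref{e:form}. If $g(x)=g(y)$, let society be indifferent. Otherwise, label the pair so that $g(x)-g(y)$ has polar angle $\varphi\in[\pi,2\pi)$. A voter \emph{supports} $x$ if she strictly prefers it, or if she is indifferent and $\varphi=\pi$. Set $x\succ y$ if all voters support $x$, and $y\succ x$ otherwise. Anonymity, independence and weak Pareto are immediate. It remains to prove transitivity.

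The set of angles at which a type supports $x$ is
\[
\begin{array}{ll}
[\pi,\varphi_0)\text{ for some }\varphi_0\le3\pi/2 &\text{if } f_1<0,\\
(\varphi_0,2\pi)\text{ for some }\varphi_0\ge3\pi/2 &\text{if } f_1>0,\\
\{\pi\} &\text{if } f_1=0<f_2,\\
{[\pi,2\pi)} &\text{if } f_1=0>f_2.
\end{array}
\]
The first two lines use $f_2\ge0$. At any profile, the intersection $G$ of the voters' sets is therefore an initial or a final interval of $[\pi,2\pi)$, possibly empty.

For arbitrary $x,y$, we have $x\succ y$ exactly when $g(x)-g(y)$ is nonzero and has angle in $G\cup\big([0,\pi)\setminus(G-\pi)\big)$. This set is an arc that contains exactly one of every two opposite directions, so it is a half-open half-circle. The vectors with these directions are closed under addition. Hence the social preference is transitive.

\paragraph{Part 2.} If $\dim U=1$, then \eqref{e:form} holds with $f_2\equiv0$. Suppose $\dim U=2$, and that some nonzero linear functional $L$ on $U$ is negative on at most one of the rays spanned by the $u_\theta$. Let $g_1$ span $\ker L$. Choose $g_2$ with $L(g_2)>0$, taking it opposite to the exceptional ray if there is one. Then \eqref{e:form} holds.

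So if \eqref{e:form} fails, there are two cases. In the first, $\dim U\ge3$, and we let $T_0$ consist of three linearly independent types. In the second, $\dim U=2$ and every open half-circle of directions contains two distinct preferences. By compactness of the circle, some finite $T_0\subseteq\Theta$ already has this property.

Fix an Arrovian rule and a finite $T\supseteq T_0$. A \emph{section} is a map $\sigma:X_T\to X$ with $g^T(\sigma(a))=a$ for all $a$. Each section induces an Arrovian rule on $X_T$ with domain $T^n$. This rule is dictatorial, by Proposition \ref{p:three} in the first case and Proposition \ref{p:plane} in the second. (By independence, types with the same preference can be identified.) In particular, the original rule is not anonymous. Two sections that differ at only finitely many points have the same dictator, since some pair on which types strictly disagree avoids those points.

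Suppose there is no dictator over the interior alternatives. Then for each voter $i$ there are a profile and interior alternatives $x^i,y^i$ such that $i$ strictly prefers $x^i$ but $y^i\succsim x^i$. Let $T$ consist of $T_0$ and all types in these $n$ profiles. By the supporting hyperplane theorem, $g^T$ maps interior alternatives into $X_T$. Take any section, and let $i$ be its dictator. Modify the section at the two distinct points $g^T(x^i)$ and $g^T(y^i)$ so that it takes the values $x^i$ and $y^i$. The dictator is still $i$, a contradiction. \qed

\subsection{Proof of Proposition \ref{p:sc}}

\paragraph{$(\Longrightarrow)$} Reverse the contrarian preference, if there is one. Order the preferences by the angle of $f(\theta)$ in $[0,\pi]$. If $p<q<r$, then either $f(q)$ is a positive combination of $f(p)$ and $f(r)$, or $p$ and $r$ are opposite preferences. Both exclude the forbidden pattern.

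\paragraph{$(\Longleftarrow)$} Consider the single-crossing set obtained after the reversal. It has no Condorcet cycle, because in a cycle each of the three types stands alone on some pair. Three independent utilities generate a cycle, so $\dim U\le2$. We may assume $\dim U=2$.

Suppose the utilities lie in no closed half-plane of $U$. By Steinitz's theorem, they then include either three vectors that positively span $U$ or two pairs of opposite directions. The former yields a cycle, as in Step 3 of the proof of Proposition \ref{p:plane}. In the latter case, number the four preferences in their order. Any three of them include an opposite pair, each member of which stands alone on some pair of alternatives. So the opposite pair must be the two extremes. Then the first preference is opposite to both the third and the fourth, which is impossible.

Hence the utilities lie in a closed half-plane. Undoing the reversal leaves at most one ray outside it, and \eqref{e:form} follows as in part 2 of the previous proof. \qed

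\section{Proofs for Private and Public Goods}\label{a:goods}

Let $\Sigma$ be the set of vectors in $\R^\ell_{++}$ whose coordinates sum to one. For a classical preference $R$, a bundle $y$ and $s\in\Sigma$, there is a unique $t>0$ such that $ts$ is indifferent to $y$. Call it the \emph{threshold} $t_R(y,s)$. It is continuous in $s$. So the indifference surface
\[
I_R(y)=\{t_R(y,s)\,s:\ s\in\Sigma\}
\]
is connected.

\subsection{Proof of Theorem \ref{t:private}}

\paragraph{$(\Longleftarrow)$} Let $I$ be a common indifference surface for $\Theta_j$. Then $W=\{\lambda a:a\in I,\ \lambda\ge1\}$ is an upper contour set of every preference in $\Theta_j$. Choose a voter $i\ne j$. Rank allocations first by whether $j$'s bundle lies in $W$, and then by $i$'s preference. This is an Arrovian rule. Voter $i$ can be overruled when $j$'s bundle enters $W$, and every other voter can be overruled by $i$ when it stays in $W$. So there is no dictator.

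\paragraph{$(\Longrightarrow)$} We begin with a single voter. Let $D$ be a nonempty set of classical preferences. A pair of bundles $(a,b)$ is a \emph{gain} if $a\succ_\theta b$ for some $\theta\in D$. Write $(a,b)\to(a',b')$ if
\[
a'\succ_\theta a\succ_\theta b\succ_\theta b'\quad\text{for some }\theta\in D.
\]

\begin{lemma}\label{l:gains}
If $D$ has no common indifference surface, then any gain leads to any gain by a chain of arrows. The chain can be taken to have any sufficiently large length.
\end{lemma}

\begin{proof}
Write $\tau$ for the bundle $(\tau,\dots,\tau)$. Every gain has an arrow to, and an arrow from, some \emph{diagonal} gain $(\tau,\sigma)$ with $\tau>\sigma>0$. So it suffices to join diagonal gains.

Fix a diagonal gain $(\tau,\sigma)$. Two preferences in $D$ have different surfaces through $\tau$, so we can label them $p,q$ with $t_p(\tau,s)<t_q(\tau,s)$ for some $s$. A bundle $c$ on that ray just below $q$'s threshold satisfies
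\[
c\succ_p\tau,\qquad \tau\succ_q c\succ_q\sigma .
\]
Similarly, there are $p',q'\in D$ and $s'$ with $t_{q'}(\sigma,s')<t_{p'}(\sigma,s')$. A bundle $d$ on that ray just above the threshold of $q'$ satisfies
\[
\sigma\succ_{p'}d,\qquad \tau\succ_{q'}d\succ_{q'}\sigma .
\]
With $c$ and $d$ fixed, these relations continue to hold for all diagonal gains in some open square around $(\tau,\sigma)$. For any $(\tau_1,\sigma_1)$ and $(\tau_2,\sigma_2)$ in the square, and small $\delta>0$,
\[
(\tau_1,\sigma_1)\to(c,\sigma_1-\delta)\to(\tau_2-2\delta,\sigma_1-2\delta)\to(\tau_2-\delta,d)\to(\tau_2,\sigma_2).
\]
The four arrows use $p$, $q$, $p'$ and $q'$ in turn.

Thus the classes of mutually reachable diagonal gains are open. The set $\{\tau>\sigma>0\}$ is connected, so there is only one class. Finally, any arrow can be split into two by inserting bundles of intermediate utility.
\end{proof}

Now suppose that no $\Theta_i$ has a common indifference surface, and fix an Arrovian rule. Let $(x,y)$ and $(x',y')$ be $S$-conflicts. For $i\in S$, take a chain from the gain $(x_i,y_i)$ to the gain $(x_i',y_i')$. For $j\notin S$, take a chain from $(y_j',x_j')$ to $(y_j,x_j)$ and read it backwards. By Lemma \ref{l:gains}, all these chains can be given the same length.

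We obtain pairs of allocations $(x^k,y^k)$ that lead from $(x,y)$ to $(x',y')$. For each $k$ there is a profile at which
\[
x_i^{k+1}\succ_i x_i^k\succ_i y_i^k\succ_i y_i^{k+1}\quad(i\in S),\qquad
y_j^k\succ_j y_j^{k+1}\succ_j x_j^{k+1}\succ_j x_j^k\quad(j\notin S).
\]
These are steps, so the set of all $S$-conflicts is linked. Lemma \ref{l:linked} gives condition (a) of Lemma \ref{l:dict} for $Y=X$. Condition (b) holds because each voter can be given three diagonal bundles in any order.

Let $i$ be the resulting voter, and suppose she strictly prefers $x$ to $y$. Choose $z$ so that she ranks $z_i$ strictly between $x_i$ and $y_i$, and so that no other voter $j$ finds $z_j$ indifferent to $x_j$ or to $y_j$. Then $x\succ z\succ y$. Hence $i$ is a dictator. \qed

\subsection{Proof of Theorem \ref{t:public}}

\paragraph{$(\Longleftarrow)$} This direction is a version of the value-restriction argument of \citet{Sen}. If $n$ is even, add a fictitious voter of a fixed type, so that the total is odd. Set $x\succsim y$ when a majority weakly prefers $x$ to $y$. This relation is complete and closed, and it satisfies anonymity, independence and weak Pareto.

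Suppose $x\succsim y\succsim z$ and $z\succ x$. Then a majority strictly prefers $z$ to $x$. Scale $x$ up slightly and $z$ down slightly. Now majorities strictly prefer $x$ to $y$, $y$ to $z$, and $z$ to $x$. Any two majorities intersect, so the rankings $xyz$, $yzx$ and $zxy$ all occur. This is a Condorcet cycle. Hence $\succsim$ is transitive.

\paragraph{$(\Longrightarrow)$} We first prove a fact about three indifference maps.

\begin{lemma}\label{l:two}
Let $R_1,R_2,R_3$ be classical preferences such that, for every $(y,s)$, at least two of the three thresholds are equal. Then, for every $y$, at least two of the three indifference surfaces through $y$ are equal.
\end{lemma}

\begin{proof}
Let $v_2,v_3$ be continuous utilities for $R_2,R_3$. Fix $y$, and let $I=I_{R_1}(y)$. Consider $x,x'\in I$ with $v_2(x)\ne v_2(x')$ and $v_3(x)\ne v_3(x')$. On the ray through $x'$, the point that is $R_1$-indifferent to $x$ is $x'$, and the other two thresholds differ from this one. So they equal each other:
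\begin{equation}\label{e:agree}
\text{one point on the ray through $x'$ is indifferent to $x$ under both $R_2$ and $R_3$.}
\end{equation}
In particular, $R_2$ and $R_3$ rank $x$ and $x'$ in the same way.

Suppose the three surfaces through $y$ are distinct. On some ray the thresholds of $R_2$ and $R_3$ differ, and that of $R_1$ equals one of them. Interchanging $R_2$ and $R_3$ if necessary, there is $a\in I$ with $v_2(a)=v_2(y)$ and $v_3(a)\ne v_3(y)$. Since $I\ne I_{R_2}(y)$, there is also $b\in I$ with $v_2(b)\ne v_2(y)$.

The set $I$ is connected. So for each $\lambda$ strictly between $v_3(y)$ and $v_3(a)$, there is $x_\lambda\in I$ with $v_3(x_\lambda)=\lambda$. We must have $v_2(x_\lambda)=v_2(y)$. Otherwise \eqref{e:agree} would apply to $(x_\lambda,y)$ and to $(x_\lambda,a)$, and $R_2$ would rank $x_\lambda$ strictly between two bundles that it finds indifferent.

Let $e$ be the point on the ray through $b$ with $v_2(e)=v_2(y)$. For each such $\lambda\ne v_3(b)$, applying \eqref{e:agree} to $(x_\lambda,b)$ gives $v_3(e)=\lambda$. This cannot hold for two different values of $\lambda$.
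\end{proof}

Fix an anonymous and continuous Arrovian rule, and suppose that types $p,q,r$ form a Condorcet cycle. A profile of these types is described by its counts $k=(k_p,k_q,k_r)$, which sum to $n$. Its social preference $R_k$ is classical, by continuity and weak Pareto. Write $t_k(y,s)$ for the threshold of $R_k$, and $m(y,s)$ for the median of the three types' thresholds.

\paragraph{Step 1: decomposing the social threshold.} Fix $(y,s)$. We claim that there are functions $\alpha_p,\alpha_q,\alpha_r$ on $\{0,\dots,n\}$ that vanish at $0$, with one of them identically zero, such that
\begin{equation}\label{e:dec}
t_k=m+\alpha_p(k_p)+\alpha_q(k_q)+\alpha_r(k_r)\quad\text{for all }k,
\end{equation}
and at most one of the three $\alpha$ terms is nonzero for each $k$.

For this step, label the types so that $t_p\le t_q=m\le t_r$. Weak Pareto gives $t_k\in[t_p,t_r]$. It also gives $t_k\ge m$ if $k_p=0$, and $t_k\le m$ if $k_r=0$. For $t\in(t_p,m)$, type $p$ strictly prefers $ts$ to $y$, and the other two types strictly prefer $y$. By independence and anonymity, whether $t_k\le t$ depends only on $k_p$. Hence $\min\{t_k,m\}-m$ is a function $\alpha_p(k_p)$. In the same way, $\max\{t_k,m\}-m$ is a function $\alpha_r(k_r)$. Setting $\alpha_q\equiv0$ proves the claim.

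Any remaining voters can be given the third type. So, for distinct types $\theta,\theta'$ and the same $(y,s)$,
\begin{equation}\label{e:excl}
\alpha_\theta(j)\ne0\ \text{ and }\ \alpha_{\theta'}(j')\ne0\quad\Longrightarrow\quad j+j'>n.
\end{equation}

\paragraph{Step 2: three neighboring profiles.} Let $K=(K_p,K_q,K_r)$ consist of positive integers that sum to $n+1$. Let $R^\theta$ be the social preference at the profile obtained by subtracting one from $K_\theta$. We claim that $R^p,R^q,R^r$ satisfy the hypothesis of Lemma \ref{l:two}.

Fix $(y,s)$, and suppose without loss that $\alpha_q\equiv0$. We have $K_p+K_r\le n$. By \eqref{e:excl}, either $\alpha_p$ vanishes at both $K_p-1$ and $K_p$, or $\alpha_r$ vanishes at both $K_r-1$ and $K_r$. By \eqref{e:dec}, the threshold of $R^q$ equals that of $R^p$ in the first case and that of $R^r$ in the second.

\paragraph{Step 3: quotas.} Let $\kappa_\theta(y)$ be the least $j$ such that $\alpha_\theta(j)\ne0$ at $(y,s)$ for some $s$. Set $\kappa_\theta(y)=n+1$ if there is no such $j$. We claim that
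\begin{equation}\label{e:quota}
\kappa_\theta(y)+\kappa_{\theta'}(y)\ge n+1\quad\text{for all $y$ and all }\theta\ne\theta'.
\end{equation}
Suppose instead that $\kappa_p+\kappa_q\le n$ at some $y$. Let $K=(\kappa_p,\ \kappa_q,\ n+1-\kappa_p-\kappa_q)$, whose entries are positive.

Take a ray on which $\alpha_p(\kappa_p)\ne0$. Both $K_p+K_q$ and $K_p+K_r$ are at most $n$. So by \eqref{e:excl}, on this ray $\alpha_q$ vanishes up to $K_q$ and $\alpha_r$ vanishes up to $K_r$. Also $\alpha_p(\kappa_p-1)=0$ by minimality. Hence the threshold of $R^p$ is $m$, while those of $R^q$ and $R^r$ are $m+\alpha_p(\kappa_p)\ne m$.

Thus the surface of $R^p$ through $y$ differs from the other two. By the same argument on a ray where $\alpha_q(\kappa_q)\ne0$, so does the surface of $R^q$. All three surfaces are then distinct, contradicting Step 2 and Lemma \ref{l:two}.

\paragraph{Step 4: a social cycle.} Let $p,q,r$ rank three alternatives as $xyz$, $yzx$ and $zxy$. Type $p$ stands alone on $\{x,z\}$, type $q$ on $\{x,y\}$, and type $r$ on $\{y,z\}$. The social ranking of the pair on which $\theta$ stands alone depends only on $k_\theta$. Let $j_\theta\in\{1,\dots,n\}$ be the least count at which society weakly agrees with $\theta$ on that pair.

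We have $\kappa_\theta(w)\le j_\theta$ for each of the two members $w$ of that pair. To see this, consider the ray through the other member $w'$. On it, $w'$ lies strictly between $\theta$'s threshold for $w$ and the thresholds of both other types. When $k_\theta=j_\theta$, the social threshold is at $w'$ or beyond it on $\theta$'s side. By the construction in Step 1, $\alpha_\theta(j_\theta)\ne0$.

Any two of the three pairs share an alternative, so \eqref{e:quota} gives $j_\theta+j_{\theta'}\ge n+1$ for all $\theta\ne\theta'$. Adding these three inequalities,
\[
\sum_\theta(j_\theta-1)\ \ge\ \Big\lceil\frac{3n-3}{2}\Big\rceil\ \ge\ n,
\]
where the last inequality uses $n\ge2$. So there is a profile with $k_\theta<j_\theta$ for all three types. At that profile society strictly opposes the lone type on each pair. That is, $x\succ y\succ z\succ x$, a contradiction. \qed

\end{document}
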